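\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Free Volume of Independent Sets and Matchings\\ in Large Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $i_k(G)$ and $m_k(G)$ count the independent sets and the matchings of size $k$ in a graph $G$. Davies, Jenssen, Perkins and Roberts conjectured that, among $d$-regular graphs on $n$ vertices with $2d\mid n$, a disjoint union of copies of $K_{d,d}$ maximizes every ratio $i_{k+1}/i_k$ and every ratio $m_{k+1}/m_k$. We prove both conjectures, at every rank $k$, for all $n$ that are large in terms of $d$. This strengthens the theorem of Davies, Jenssen and Perkins on the Upper Matching Conjecture and on Kahn's conjecture for independent sets, which compares the counts but not their ratios. The central ranks are treated by a moment argument similar in outline to the recent proof by Li, Vallier and Zhang that forest independence polynomials are unimodal. At the activity where the extremal mean equals the rank, a ratio that is too large forces a moment inequality for a truncated hard-core law, and a dual certificate excludes that inequality. Low ranks are treated by a power-series estimate and high ranks by switchings. No computation is used.
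\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. An independent set is a set of pairwise nonadjacent vertices, and a matching is a set of pairwise disjoint edges. We write $i_k(G)$ for the number of independent sets of $G$ with $k$ vertices and $m_k(G)$ for the number of matchings with $k$ edges. A graph is $d$-regular if each vertex has $d$ neighbours. When $2d$ divides $n$, let $H_{d,n}$ be the disjoint union of $n/(2d)$ copies of the complete bipartite graph $K_{d,d}$.

In 1991, Alon suggested that $H_{d,n}$ has the most independent sets among $d$-regular graphs on $n$ vertices~\cite{Alon}. Kahn proved this for bipartite graphs in 2001~\cite{Kahn}, and Zhao proved it in general in 2010~\cite{Zhao}. An extension to regular uniform hypergraphs was recently obtained by Chang, Fang, Gao and Yang~\cite{CFGY}. Kahn also conjectured that $H_{d,n}$ maximizes each $i_k$. Bregman's theorem~\cite{Bregman} shows that $H_{d,n}$ has the most perfect matchings among $d$-regular bipartite graphs. The Upper Matching Conjecture of Friedland, Krop and Markstr\"om~\cite{FKM} says that it maximizes each $m_k$. Approximate forms of these fixed-size statements were proved in~\cite{CGT,IK}.

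In 2017, Davies, Jenssen, Perkins and Roberts proved that $H_{d,n}$ maximizes the expected size of a random independent set, and of a random matching, at every activity~\cite{DJPR}. Their paper closes with the following two conjectures, which we state together.

\begin{conjecture}\label{conj}
Let $2d\mid n$, let $G$ be a $d$-regular graph on $n$ vertices, and put $H=H_{d,n}$. For every $k$,
\[
i_{k+1}(G)\,i_k(H)\le i_k(G)\,i_{k+1}(H)\qquad\text{and}\qquad m_{k+1}(G)\,m_k(H)\le m_k(G)\,m_{k+1}(H).
\]
\end{conjecture}

The number $(k+1)i_{k+1}/i_k$ is the \emph{free volume}: the expected number of vertices that can be added to a uniformly random independent set of size $k$. The corresponding number for matchings counts edges that can be added. Thus the conjecture says that $H_{d,n}$ maximizes the free volume at every size. It implies all the extremal statements for graphs mentioned above.

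The closest earlier results concern the counts. Davies, Jenssen, Perkins and Roberts proved that $H_{d,n}$ maximizes $i_k$ and $m_k$ when $k\ge\varepsilon n$ and $n$ is large in terms of $d$ and $\varepsilon$~\cite{DJPR2}. In 2021, Davies, Jenssen and Perkins removed the restriction on $k$~\cite{DJP}. These theorems do not compare consecutive ratios. For graphs far from $H_{d,n}$ and $k\ge\varepsilon n$, they rest on an exponential deficit in the partition function, which gives no control of a single ratio. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d$ there is $n_0(d)$ such that both inequalities of Conjecture~\ref{conj} hold for every $n\ge n_0(d)$ divisible by $2d$, every $d$-regular graph $G$ on $n$ vertices and every $k$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ and $n$ be as in Theorem~\ref{thm:main}, and let $s_k$ denote either $i_k$ or $m_k$.

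\textup{(a)} The sequence $s_k(G)/s_k(H_{d,n})$, $0\le k\le n/2$, starts at $1$ and is nonincreasing.

\textup{(b)} For every $\lambda>0$, the law proportional to $s_k(G)\lambda^k$ is stochastically dominated by the law proportional to $s_k(H_{d,n})\lambda^k$.
\end{corollary}

Part (a) restates the theorem and contains the inequalities of~\cite{DJP}. Part (b) follows by summing $s_j(G)s_i(H_{d,n})\le s_i(G)s_j(H_{d,n})$ with weights $\lambda^{i+j}$ over $i<k\le j$. The case $n<n_0(d)$ of Conjecture~\ref{conj} is not settled here.

The plan of the proof resembles that of Li, Vallier and Zhang~\cite{LVZ}. They confine a forbidden pattern of consecutive coefficients to a window of ranks and choose the activity at which the hard-core mean equals the rank. The pattern then becomes a moment inequality, which a pointwise dual certificate refutes. Their moment bounds are specific to forests. Here we condition the hard-core law to have size at least $k$, and show that a large ratio at rank $k$ makes the boundary of this conditioning negligible. A certificate can therefore be applied to the conditioned law, without log-concavity and without a local limit theorem for $G$. From~\cite{DJPR2} we take the separation of the components $K_{d,d}$ from the rest of the graph, and from~\cite{DJP} the use of triangles and $4$-cycles at low ranks. Other sources are named where they are used.

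Section~\ref{sec:prelim} fixes the notation and collects facts about coefficients. Section~\ref{sec:moment} derives Theorem~\ref{thm:main} from four inputs. Section~\ref{sec:cert} proves the moment bound, Section~\ref{sec:ends} treats the low and the high ranks, and Section~\ref{sec:pad} treats graphs that consist almost entirely of copies of $K_{d,d}$. Section~\ref{sec:scope} records the limits of the result.

\section{Preliminaries}\label{sec:prelim}

This section sets up a common language for the two models and proves four elementary lemmas.

\subsection{Notation}

For $d=1$ there is only one graph of each order, so we fix $d\ge2$. Throughout, $G$ is $d$-regular on $n=2N$ vertices, $d\mid N$, and $N_G(v)$ is the neighbourhood of $v$. Implied constants depend only on $d$ unless we say otherwise.

In the \emph{independent-set model} put $\Gamma=G$. In the \emph{matching model} let $\Gamma$ be the line graph of $G$. Then $\Gamma$ is $\Delta$-regular, with $\Delta=d$ or $\Delta=2d-2$. A \emph{configuration} is an independent set of $\Gamma$. Let $s_k=s_k(G)$ count the configurations of size $k$, and put $Z_G(x)=\sum_ks_kx^k$. Regularity gives $s_k=0$ for $k>N$. The polynomial $P=Z_{K_{d,d}}$ is
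\[
2(1+x)^d-1\qquad\text{or}\qquad\sum_{j=0}^d\binom dj^2j!\,x^j ,
\]
respectively, and in both cases its coefficients are positive and log-concave. Put $h_k=[x^k]P^{N/d}=s_k(H_{d,n})$. We say that $G$ has an \emph{excess} at $k$ if $s_{k+1}h_k>s_kh_{k+1}$. An excess requires $k<N$ and $s_{k+1}>0$.

The function
\[
a(\lambda)=\frac{\lambda P'(\lambda)}{dP(\lambda)}\qquad(\lambda>0)
\]
increases strictly from $0$ to $1$. Under weights $\lambda^{|I|}$, the mean size of a configuration $I$ of $H_{d,n}$ is $a(\lambda)N$.

We call $G$ \emph{reduced} if no component is $K_{d,d}$. In a reduced graph, every edge $uv$ has vertices $u^*\in N_G(u)$ and $v^*\in N_G(v)$ that are equal or nonadjacent. Indeed, otherwise $N_G(u)$ and $N_G(v)$ are disjoint and completely joined, and they span a component $K_{d,d}$. Necessarily $u^*\ne v$ and $v^*\ne u$. We fix such a pair for each edge and call it the \emph{witness} of the edge.

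\subsection{Free volume and the ratio order}

A vertex $w$ of $\Gamma$ is \emph{free} for a configuration $I$ if $w\notin I$ and $I+w$ is a configuration. Let $f(I)$ be the number of free vertices. If $s_k>0$, the mean of $f$ over the configurations of size $k$ is $\bar f_k=(k+1)s_{k+1}/s_k$.

\begin{lemma}[slow decay]\label{lem:slow}
If $s_{k+1}>0$, then $\bar f_{k+1}\ge\bar f_k-\Delta-1$.
\end{lemma}

\begin{proof}
For free $w$ we have $f(I+w)\ge f(I)-\Delta-1$. By the Cauchy--Schwarz inequality,
\[
(k+2)(k+1)s_{k+2}\ge\sum_{|I|=k}f(I)\bigl(f(I)-\Delta-1\bigr)\ge s_k\bar f_k(\bar f_k-\Delta-1).
\]
Divide by $(k+1)s_{k+1}=s_k\bar f_k$.
\end{proof}

Call a polynomial \emph{positive} if all its coefficients up to its degree are positive. For positive polynomials $A=\sum a_kx^k$ and $B=\sum b_kx^k$, write $A\preceq B$ if $a_{k+1}b_k\le a_kb_{k+1}$ for all $k$. This relation is transitive, and it implies $a_ib_j\ge a_jb_i$ for $i<j$. Our aim is to prove $Z_G\preceq P^{N/d}$.

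For a polynomial $W=\sum w_lx^l$, with $w_l=0$ for $l<0$, define the \emph{kernel}
\[
\kappa_k(i,j)=w_{k-i}w_{k+1-j}-w_{k+1-i}w_{k-j}.
\]
It is antisymmetric in $i$ and $j$. Hence, for all real polynomials $A$ and $B$,
\begin{equation}\label{eq:minor}
[x^k](AW)\,[x^{k+1}](BW)-[x^{k+1}](AW)\,[x^k](BW)=\sum_{i<j}(a_ib_j-a_jb_i)\,\kappa_k(i,j).
\end{equation}

\begin{lemma}[multiplication]\label{lem:mult}
If $A\preceq B$ and $W$ is positive and log-concave, then $AW\preceq BW$.
\end{lemma}

\begin{proof}
Log-concavity gives $\kappa_k(i,j)\ge0$ for $i<j$, so every term on the right of \eqref{eq:minor} is nonnegative.
\end{proof}

\emph{Credit.} Lemma~\ref{lem:slow} is a variant of the Moon--Moser inequality~\cite{MM}. Lemma~\ref{lem:mult} is a standard fact of total positivity~\cite{Karlin}.

\subsection{Coefficients of large powers}

\begin{lemma}[low ranks]\label{lem:low}
For every $C\ge1$ there is $\varepsilon>0$ with the following property. Let $g=\sum_{j\ge1}c_jx^j$ be a real power series with $c_1\ge1/C$ and $|c_j|\le C^j$ for all $j$. Let $m>0$, $w_l=[x^l]e^{mg}$ and $0\le k\le\varepsilon m$. Then $w_0,\dots,w_{k+1}$ are positive, and the following hold.

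\textup{(a)} The ratios $\xi_l=w_{l-1}/w_l$, with $\xi_0=0$, satisfy
\[
\frac1{2c_1m}\le\xi_{l+1}-\xi_l\le\frac2{c_1m}\qquad(0\le l\le k).
\]

\textup{(b)} The numbers $D_j=w_{k+1-j}/w_{k+1}-w_{k-j}/w_k$ are nonnegative, and
\[
D_j\le4j\,(2Ck/m)^{j-i}D_i\qquad(1\le i<j).
\]

\textup{(c)} If $g$ moves along a segment of such series with $dc_j/d\theta=\delta_j$, then
\[
\frac d{d\theta}\log\frac{w_{k+1}}{w_k}=m\sum_j\delta_jD_j .
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that $\sum_{j\ge2}j^2C^j(2C\varepsilon)^{j-1}\le1/(20C)$. We prove positivity and (a) by induction on $k$. The induction hypothesis gives $0\le\xi_l\le2Ck/m$ for $l\le k$. For $1\le j\le k+1$ put
\[
\Pi_j=w_{k+1-j}/w_k=\xi_k\xi_{k-1}\cdots\xi_{k+2-j}\le(2C\varepsilon)^{j-1},
\]
where $\Pi_1=1$. Let $S=\sum_{j\le k+1}jc_j\Pi_j$, so that $|S-c_1|\le c_1/20$.

Differentiating $e^{mg}$ gives $lw_l=m\sum_jjc_jw_{l-j}$. At $l=k+1$ this shows that $w_{k+1}>0$ and $(k+1)/m=S\xi_{k+1}$. At $l=k$ it reads $k/m=\sum_{j\le k+1}jc_j\Pi_j\xi_{k+1-j}$. Subtracting,
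\[
\frac1m=S(\xi_{k+1}-\xi_k)+\sum_{j=2}^{k+1}jc_j\Pi_j(\xi_k-\xi_{k+1-j}).
\]
By induction $0\le\xi_k-\xi_{k+1-j}\le2Cj/m$, so the last sum has absolute value at most $1/(10m)$. This proves (a).

For (b), note that $D_j=0$ for $j>k+1$. For $j\le k+1$ we have $D_j=\Pi_j(\xi_{k+1}-\xi_{k+1-j})$, which lies between $j\Pi_j/(2c_1m)$ and $2j\Pi_j/(c_1m)$. Also $\Pi_j\le(2Ck/m)^{j-i}\Pi_i$. Part (c) follows from $dw_l/d\theta=m\sum_j\delta_jw_{l-j}$.
\end{proof}

The next lemma holds for every positive polynomial $P$ of degree $d$, with $a(\lambda)$ defined as above. Estimates of this kind go back to Odlyzko and Richmond~\cite{OR}.

\begin{lemma}[central ranks]\label{lem:central}
Let $W=P^m$, where $m\to\infty$ and $k/(dm)\to a(\lambda)$ for a fixed $\lambda>0$. Then $w_{k+1}/w_k\to1/\lambda$. Moreover there are numbers $\Theta=\Theta(m,k)>0$ such that, for all fixed $i<j$,
\[
\kappa_k(i,j)=\Theta\,\bigl((j-i)\lambda^{i+j}+o(1)\bigr).
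\]
\end{lemma}

\begin{proof}
Choose $\lambda_m$ with $a(\lambda_m)=k/(dm)$, so that $\lambda_m\to\lambda$. Let $X$ take the value $l$ with probability $w_l\lambda_m^l/P(\lambda_m)^m$. It is a sum of $m$ independent identically distributed variables on $\{0,\dots,d\}$, whose point probabilities are bounded away from zero. Its mean is $k$, and its variance $\sigma^2$ has order $m$.

The function $\chi(\theta)=\E e^{\mathrm i\theta(X-k)}$ satisfies $|\chi(\theta)|\le e^{-cm\theta^2}$ on $[-\pi,\pi]$ for some $c>0$, and $\chi(\theta/\sigma)\to e^{-\theta^2/2}$. By Fourier inversion and dominated convergence, $\rho_l=\Pr(X=k-l)$ is asymptotic to $1/(\sqrt{2\pi}\sigma)$ for each fixed $l$. This gives the first claim.

For the second, write the products as double integrals and symmetrize:
\[
\rho_i\rho_{j-1}-\rho_{i-1}\rho_j=\frac1{8\pi^2}\iint_{[-\pi,\pi]^2}\chi(\theta)\chi(\eta)\bigl(e^{\mathrm i(i\theta+j\eta)}-e^{\mathrm i(j\theta+i\eta)}\bigr)\bigl(e^{-\mathrm i\eta}-e^{-\mathrm i\theta}\bigr)\,d\theta\,d\eta .
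\]
The product of the two brackets is $(j-i)(\theta-\eta)^2+O_{i,j}(|\theta|^3+|\eta|^3)$. So the left side equals $(j-i+o(1))/(2\pi\sigma^4)$. Finally,
\[
\kappa_k(i,j)=P(\lambda_m)^{2m}\lambda_m^{i+j-2k-1}(\rho_i\rho_{j-1}-\rho_{i-1}\rho_j).\qedhere
\]
\end{proof}

\section{The moment argument}\label{sec:moment}

This section proves Theorem~\ref{thm:main} from four inputs, which are established in Sections~\ref{sec:cert} to~\ref{sec:pad}. Each statement applies to both models.

\subsection{The inputs}

For $\lambda>0$ and an integer $k\le\deg Z_G$, the \emph{truncated law} $\nu_{\lambda,k}$ gives each configuration $I$ with $|I|\ge k$ a probability proportional to $\lambda^{|I|}$. Its \emph{boundary mass} is
\[
\beta=\nu_{\lambda,k}\bigl(|I|<k+2d+2\bigr).
\]
For $k=-2d-2$ this is the ordinary hard-core law on $\Gamma$, and $\beta=0$.

\begin{theorem}[the moment bound]\label{thm:bound}
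For every $\lambda>0$ there are $\gamma,K>0$, depending only on $d$ and $\lambda$, such that every truncated law $\nu_{\lambda,k}$ on a reduced graph satisfies
\[
\E|I|\le\bigl(a(\lambda)-\gamma+K\beta\bigr)N .
\]
\end{theorem}

\begin{proposition}[the prefix]\label{prop:prefix}
There is $\varepsilon>0$ such that no reduced graph has an excess at a rank $k\le\varepsilon N$.
\end{proposition}

In the independent-set model, \emph{admissible} means reduced. In the matching model, a reduced graph is \emph{admissible} if its components $K_{d+1}$ contain either all its vertices or at most half of them.

\begin{proposition}[the tail]\label{prop:tail}
There is $\varepsilon>0$ such that no admissible graph has an excess at a rank $k\ge(1-\varepsilon)N$.
\end{proposition}

\begin{proposition}[a small core]\label{prop:pad}
Let $G_0$ be reduced, with $2dm_0>0$ vertices. Then $Z_{G_0}P^m\preceq P^{m_0+m}$ for all sufficiently large $m$.
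\end{proposition}

\subsection{The window}

\begin{proposition}[no excess in the window]\label{prop:window}
For every $\varepsilon>0$, no reduced graph of sufficiently large order has an excess at a rank $k$ with $\varepsilon N\le k\le(1-\varepsilon)N$.
\end{proposition}

\emph{Idea.} At the right activity, an excess makes the weights $s_l\lambda^l$ almost nondecreasing on a long run of ranks starting at $k$. The truncated law then has little boundary mass, and its mean is too large for the moment bound.

\begin{proof}
Suppose there is a sequence of counterexamples with $N\to\infty$. After passing to a subsequence, $k/N\to a(\lambda)$ for some $\lambda>0$. Lemma~\ref{lem:central} gives $h_{k+1}/h_k\to1/\lambda$, so the excess gives $\bar f_k\ge(1/\lambda-o(1))k$. Repeated use of Lemma~\ref{lem:slow} gives the same lower bound for $\bar f_{k+l}$, for each fixed $l\ge0$. Hence
\[
\lambda s_{k+l+1}\ge(1-o(1))\,s_{k+l}\qquad\text{for each fixed }l\ge0 .
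\]
Let $\nu=\nu_{\lambda,k}$, and fix $j\ge0$ and $L\ge1$. Each of the $L$ ranks $k+j,\dots,k+j+L-1$ has $\nu$-probability at least $(1-o(1))\,\nu(|I|=k+j)$. Thus $\limsup\nu(|I|=k+j)\le1/L$. Since $L$ is arbitrary, $\beta\to0$. Theorem~\ref{thm:bound} now gives
\[
k\le\E|I|\le(a(\lambda)-\gamma+o(1))N ,
\]
which contradicts $k/N\to a(\lambda)$.
\end{proof}

\subsection{The proof from its inputs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:prefix}, \ref{prop:tail} and~\ref{prop:window}, there is $n_1$ such that
\begin{equation}\label{eq:adm}
Z_G\preceq P^{N/d}\quad\text{for every admissible $G$ with }n\ge n_1 .
\end{equation}
Now let $G$ be arbitrary.

In the matching model we first reduce the number of components $K_{d+1}$. Suppose there are at least $n_1+2d$ of them. Take as many of them as possible subject to their number being a multiple of $2d$. Their union is admissible, and its order is a multiple of $2d$ and at least $n_1$. Replace this union by copies of $K_{d,d}$, obtaining a graph $G'$ of the same order as $G$. The matching polynomial of the untouched part has only real zeros~\cite{HL}, so it is log-concave. Hence \eqref{eq:adm} and Lemma~\ref{lem:mult} give $Z_G\preceq Z_{G'}$. We may therefore assume, in this model, that $G$ has fewer than $n_1+2d$ components $K_{d+1}$.

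In either model, write $G$ as the disjoint union of a reduced graph $G_0$ with $2dm_0$ vertices and $m$ copies of $K_{d,d}$. If $m_0=0$ there is nothing to prove. Put $n_2=2(d+1)(n_1+2d)$.

If $2dm_0\ge n_2$, then $G_0$ is admissible, so $Z_{G_0}\preceq P^{m_0}$ by \eqref{eq:adm}. Applying Lemma~\ref{lem:mult} $m$ times with $W=P$ gives $Z_G\preceq P^{N/d}$.

If $2dm_0<n_2$, then $G_0$ is one of finitely many graphs, and $m>(n-n_2)/(2d)$. Proposition~\ref{prop:pad} gives $Z_G\preceq P^{N/d}$ once $n$ is large in terms of $d$.
\end{proof}

\section{The moment bound}\label{sec:cert}

This section proves Theorem~\ref{thm:bound}. Expectations refer to $\nu=\nu_{\lambda,k}$ on a reduced graph. Constants may depend on $d$ and $\lambda$, and $c$ denotes a positive constant that may change from line to line.

\emph{Credit.} For the untruncated law, the bound $\E|I|\le a(\lambda)N$ is Theorems~1 and~3 of~\cite{DJPR}, and stability versions are developed in~\cite{DJPR2}. We need the truncated form and prove it directly. The certificate below solves the Stein equation of a birth--death chain, as in~\cite{BX}.

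\subsection{Balance and the certificate}

Adding a free vertex multiplies the weight of a configuration by $\lambda$. So, for every function $g$ bounded by a constant,
\begin{equation}\label{eq:balance}
\E\sum_{w\in I}g(I-w,w)=\lambda\,\E\sum_{w\text{ free for }I}g(I,w)+O(\beta N).
\end{equation}
The error consists of the terms on the left with $|I|=k$. Taking $g=1$ gives
\begin{equation}\label{eq:mean}
\E|I|=\lambda\,\E f+O(\beta N).
\end{equation}

We also use the following \emph{surgery principle}. Suppose that every configuration can be moved into an event $\mathcal E$ by changes inside a fixed set of $O(1)$ vertices of $\Gamma$, with at most $2d+2$ deletions. Then $\nu(\mathcal E)\ge c(1-\beta)$. Indeed, configurations with $|I|\ge k+2d+2$ stay in the support, the map is $O(1)$-to-one, and it changes weights by a bounded factor.

\begin{lemma}[the certificate]\label{lem:cert}
Let $b_1,\dots,b_{d-1}$ and $e_2,\dots,e_d$ be positive, and let $b_d=e_1=0$. Let $\omega$ be the probability law on $\{1,\dots,d\}$ with $\omega_jb_j=\omega_{j+1}e_{j+1}$, and let $\mu$ be its mean. There are positive numbers $\psi_1,\dots,\psi_{d-1}$ such that
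\begin{equation}\label{eq:cert}
b_j\psi_j-e_j\psi_{j-1}=\mu-j\qquad(1\le j\le d),
\end{equation}
where terms with a zero coefficient are omitted.
\end{lemma}

\begin{proof}
Put $S_j=\sum_{i\le j}(\mu-i)\omega_i$. Then $S_0=S_d=0$, and $S_j>0$ for $0<j<d$. Take $\psi_j=S_j/(\omega_jb_j)$. After multiplication by $\omega_j$, the left side of \eqref{eq:cert} is $S_j-S_{j-1}$.
\end{proof}

\subsection{Independent sets}

For a vertex $v$ put $j_v=|N_G(v)\cap I|$, and call $v$ \emph{covered} if $j_v\ge1$. Every vertex is exactly one of the following: in $I$, free, or covered. Let $X_j$ be the expected number of vertices with $j_v=j$.

Apply Lemma~\ref{lem:cert} with $b_j=\lambda(d-j)$ and with $e_j=j$ for $j\ge2$. Then $\omega_j$ is proportional to $\binom dj\lambda^j$, and
\[
\mu=\frac{d\lambda(1+\lambda)^{d-1}}{(1+\lambda)^d-1}.
\]
In \eqref{eq:balance}, let $g(I,w)$ be the sum of $\psi_{j_v}$ over the covered neighbours $v$ of $w$. If $v$ has $t_v$ covered neighbours, then it has $d-j_v-t_v$ free ones. Hence
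\[
\sum_{j\ge2}j\psi_{j-1}X_j=\lambda\,\E\sum_{v:\,1\le j_v<d}\psi_{j_v}(d-j_v-t_v)+O(\beta N).
\]
Let $e_{\rm cov}(I)$ count the edges with both ends covered. Since $t_v=0$ when $j_v=d$, identity \eqref{eq:cert} gives
\begin{equation}\label{eq:ind}
\sum_{j\ge1}(\mu-j)X_j\ge c\,\E e_{\rm cov}-O(\beta N).
\end{equation}

Fix an edge $uv$ with witness $u^*,v^*$. Delete from $I$ all neighbours of $u^*$ and $v^*$, and then add $u^*$ and $v^*$. The result is independent and covers both $u$ and $v$. By the surgery principle, $\E e_{\rm cov}\ge c(1-\beta)N$.

Regularity gives $\sum_jjX_j=d\,\E|I|$. By \eqref{eq:mean},
\[
\sum_{j\ge1}X_j=2N-(1+1/\lambda)\E|I|+O(\beta N).
\]
Thus \eqref{eq:ind} becomes
\[
\bigl(d+\mu(1+1/\lambda)\bigr)\E|I|\le2\mu N-cN+O(\beta N).
\]
Finally,
\[
\frac{2\mu}{d+\mu(1+1/\lambda)}=\frac{2\lambda(1+\lambda)^{d-1}}{2(1+\lambda)^d-1}=a(\lambda).
\]
This proves Theorem~\ref{thm:bound} for independent sets.

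\subsection{Matchings}

A \emph{hole} of a matching $I$ is an unmatched vertex of $G$. For a hole $u$, let $j_u$ be the number of holes adjacent to $u$. Let $X_j$ be the expected number of holes with $j_u=j$.

Apply Lemma~\ref{lem:cert} with $b_j=d-j$ and $e_j=\lambda j(j-1)$, and put $\psi_0=\mu/d$. Then
\begin{equation}\label{eq:certm}
(d-j)\psi_j-\lambda j(j-1)\psi_{j-1}=\mu-j\qquad(0\le j\le d).
\end{equation}

\begin{lemma}[monotonicity]\label{lem:mono}
We have $\psi_0>\psi_1>\dots>\psi_{d-1}$.
\end{lemma}

\begin{proof}
Since $\mu<d$, we have $\psi_1=(\mu-1)/(d-1)<\mu/d=\psi_0$. Now let $d\ge3$ and put $y_i=\psi_{i+1}-\psi_i$. For $1\le i\le d-2$, the second difference of \eqref{eq:certm} at $j=i,i+1,i+2$ is
\[
(d-i-2)\,y_{i+1}+\lambda i(i-1)\,y_{i-1}=\bigl(d-i+\lambda(i+1)(i+2)\bigr)y_i+2\lambda\psi_i .
\]
The terms $y_0$ and $y_{d-1}$ occur only with coefficient zero. Choose $i$ so that $y_i$ is the largest of $y_1,\dots,y_{d-2}$. If $y_i\ge0$, the left side is at most $(d-i-2+\lambda i(i-1))y_i$. This is smaller than the right side, because $\psi_i>0$. So all these $y_i$ are negative.
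\end{proof}

A hole $u$ has $d-j_u$ matched neighbours. Let $v$ be one of them, matched to $w$. Deleting the edge $vw$ raises $j_u$ by $1+[w\sim u]$, where the bracket is $1$ if $w$ and $u$ are adjacent and $0$ otherwise. So \eqref{eq:balance} gives
\[
\sum_j(d-j)\psi_jX_j=\lambda\,\E\sum_{(u,v,w)}\psi_{j_u-1-[w\sim u]}+O(\beta N).
\]
The sum on the right runs over ordered triples of distinct holes with $u\sim v\sim w$. For given $u$ and $v$ there are $j_v-1$ choices of $w$. Therefore that sum equals
\[
\sum_{u\text{ hole}}j_u(j_u-1)\psi_{j_u-1}+R(I),
\]
where
\[
R(I)=\sum_{(u,v,w):\,w\sim u}(\psi_{j_u-2}-\psi_{j_u-1})+\sum_{uv\text{ free}}(\psi_{j_u-1}-\psi_{j_v-1})(j_v-j_u).
\]
The last sum is over unordered free edges. By \eqref{eq:certm},
\begin{equation}\label{eq:mat}
\sum_j(\mu-j)X_j=\lambda\,\E R+O(\beta N).
\end{equation}
By Lemma~\ref{lem:mono}, every term of $R$ is nonnegative. Moreover $R$ is at least $c$ times the number of \emph{marked} edges, where a free edge $uv$ is marked if it lies in a triangle of holes or if $j_u\ne j_v$.

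Every edge $uv$ can be made marked by surgery. If it lies in a triangle, delete the matching edges that meet the triangle. Otherwise $u^*\ne v^*$ and $u^*\notin N_G(v)$. As $u^*$ is not adjacent to $v^*\in N_G(v)$, it has a neighbour $z\notin N_G(v)$, and $z\notin\{u,v\}$. Delete the at most $2d+1$ matching edges that meet $N_G(u)\cup N_G(v)\cup\{z\}$, and add $u^*z$. Now $u$ and $v$ are holes with $j_v=d>j_u$. Hence $\E R\ge c(1-\beta)N$.

We have $\sum_jX_j=2N-2\E|I|$ and $\sum_jjX_j=2\E f$. So \eqref{eq:mean} and \eqref{eq:mat} give
\[
(\mu+1/\lambda)\,\E|I|\le\mu N-cN+O(\beta N).
\]
It remains to identify the constant. For the untruncated law on $K_{d,d}$, the number $X_j$ is proportional to $j\binom dj^2(d-j)!\,\lambda^{d-j}$, and hence to $\omega_j$. There $\sum_j(\mu-j)X_j=0$, and the same two identities give $\mu/(\mu+1/\lambda)=a(\lambda)$. This completes the proof of Theorem~\ref{thm:bound}.

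\section{The prefix and the tail}\label{sec:ends}

This section proves Propositions~\ref{prop:prefix} and~\ref{prop:tail}.

\subsection{The prefix}

\emph{Idea.} The logarithms of $Z_G$ and $P^{N/d}$ first differ through triangles and $4$-cycles. Lemma~\ref{lem:low} transfers the sign of this difference to the ratios.

\begin{proof}[Proof of Proposition~\ref{prop:prefix}]
Put $H=H_{d,n}$, $g_1=n^{-1}\log Z_G$ and $g_0=n^{-1}\log Z_H$. The independence polynomial of a graph of maximum degree $\Delta\ge2$ has no zero in $|x|<1/(e\Delta)$; see Shearer~\cite{Shearer} and Scott and Sokal~\cite{SS}. Each of our two polynomials has at most $n$ zeros. So the coefficients of $x^j$ in $g_0$ and $g_1$ have absolute value at most $(e\Delta)^j$. Their linear coefficients are equal, with value $1$ or $d/2$. Hence Lemma~\ref{lem:low} applies to the whole segment from $g_0$ to $g_1$, with $m=n$ and $C=e\Delta$.

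Let $\delta_j=[x^j](g_1-g_0)$. Let $T$ be the number of triangles of $G$, and let $Q_G$ and $Q_H$ count the $4$-cycles of $G$ and $H$. We claim that
\begin{equation}\label{eq:deltas}
\delta_1=\delta_2=0,\qquad n\delta_3=-T,\qquad n\delta_4=Q_G-Q_H+O(T).
\end{equation}
By inclusion--exclusion,
\[
s_k=\sum_J(-1)^{|E(J)|}\binom{s_1-|V(J)|}{k-|V(J)|},
\]
where $J$ ranges over the subgraphs of $\Gamma$ without isolated vertices. For $k\le4$ we need the subgraphs with at most four vertices. As $\Gamma$ is regular, the number of copies of each forest among them depends only on $n$ and $d$, except that each triangle of $\Gamma$ removes three paths with three edges.

If $\Gamma=G$, the remaining subgraphs are $T$ triangles, $Q_G$ four-cycles, and $O(T)$ four-vertex graphs that contain a triangle.

If $\Gamma$ is the line graph, it has $n\binom d3+T$ triangles. A connected four-vertex subgraph of $\Gamma$ with a cycle comes from four edges of $G$ that form a $4$-cycle, a star, a claw with one edge subdivided, or a triangle with a pendant edge. Each $4$-cycle of $G$ gives exactly one such subgraph, which is a $4$-cycle. The numbers of the other three types in $G$ and in $H$ differ by $O(T)$.

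In both models, therefore, $s_1=h_1$, $s_2=h_2$, $s_3-h_3=-T$ and
\[
s_4-h_4=-s_1T+Q_G-Q_H+O(T).
\]
The coefficients of $x^3$ and $x^4$ in $\log Z_G$ are $s_3$ and $s_4-s_1s_3$, up to polynomials in $s_1$ and $s_2$. This proves \eqref{eq:deltas}.

Every edge of $H$ lies in $(d-1)^2$ four-cycles. Every edge of $G$ lies in fewer, because its witness does not complete one. So $Q_H-Q_G\ge dN/4\ge n/4$. By Lemma~\ref{lem:low}(b), for $k/n$ small we have, along the whole segment,
\[
\sum_j\delta_jD_j\le-\frac Tn\Bigl(1-O\Bigl(\frac kn\Bigr)\Bigr)D_3-\Bigl(\frac14-O\Bigl(\frac kn\Bigr)\Bigr)D_4\le0 .
\]
Here the term $O(T/n)D_4$ was absorbed in the first summand, and the terms with $j\ge5$ in the second. Lemma~\ref{lem:low}(c) gives $s_{k+1}/s_k\le h_{k+1}/h_k$.
\end{proof}

\subsection{The tail}

Put $r=N-k$. We may assume that $1\le r\le\varepsilon N$ and $s_{k+1}>0$. In particular $N\ge1/\varepsilon$ is large. Every configuration of $H_{d,n}$ extends to one of size $N$, so $(k+1)h_{k+1}/h_k\ge r$. Hence there is no excess at $k$ whenever
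\begin{equation}\label{eq:goal}
\sum_{|I|=k}\bigl(f(I)-r\bigr)\le0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tail} for independent sets]
Let $|I|=k$, and let $e_{\rm free}(I)$ count the edges with both ends free. Compare the degree sum of the $2N-k-f(I)$ covered vertices with that of the $k+f(I)$ other vertices. This gives
\[
d\,\bigl(f(I)-r\bigr)=e_{\rm free}(I)-e_{\rm cov}(I).
\]
By regularity at least $k$ vertices are covered, so $f(I)\le2r$. Let $X$ and $Y$ be the sums of $e_{\rm free}$ and $e_{\rm cov}$ over all independent sets of size $k$. We must show that $X\le Y$.

Take a pair $(I,uv)$ counted by $X$. If $u^*$ and $v^*$ are both free, put $S=\{u^*,v^*\}$ and $e'=uv$. Otherwise one of them, say $u^*$, is covered; it cannot lie in $I$, as $u$ is free. In that case put $S=\{v\}$ and $e'=uu^*$. Either way $I\cup S$ is independent and covers both ends of $e'$.

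For each end of $e'$, reserve one of its neighbours in $I\cup S$. Put $t=|S|\in\{1,2\}$, and delete a set $U$ of $t$ unreserved vertices of $I$. There are at least $\binom{k-2}t$ choices of $U$. Each gives an independent set $I'$ of size $k$ such that $(I',e')$ is counted by $Y$.

Given $(I',e')$, there are $O(1)$ possibilities for $uv$ and $S$. The vertices of $U$ are free for $I'$, so there are at most $\binom{2r}t$ possibilities for $U$. These data determine $I$. Hence
\[
X\le O(1)\sum_{t=1}^2\frac{\binom{2r}t}{\binom{k-2}t}\,Y=O(\varepsilon)\,Y ,
\]
and \eqref{eq:goal} holds for small $\varepsilon$.
\end{proof}

For matchings we use a local form of Sumner's description of the graphs in which every matching extends to a perfect matching~\cite{Sumner}. An \emph{alternating path} for a matching $M$ is a path whose edges lie alternately in and outside $M$, with the first and last in $M$.

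\begin{lemma}[separating two holes]\label{lem:path}
Suppose that $M$ matches every vertex within distance $3$ of $v$, and that the component of $v$ is neither $K_{d,d}$ nor $K_{d+1}$. Then there is an alternating path with $3$ or $5$ edges, lying within distance $2$ of $v$, whose ends are nonadjacent.
\end{lemma}

\begin{proof}
Suppose not, and write $x'$ for the partner of $x$ in $M$. Put $A=N_G(v)$ and $A'=\{x':x\in A\}$. All paths used below lie in $A\cup A'$, and so within distance $2$ of $v$.

For $x\in A\setminus\{v'\}$, the path $x'\,x\,v\,v'$ shows that $x'\sim v'$. Hence $N_G(v')=A'$.

Let $x\in A$ and $y\in A'$ be distinct. We claim that $x\sim y$. This is clear if $x=v'$, $y=v$ or $y=x'$. Otherwise the path $x'\,x\,v\,v'\,y\,y'$ gives $x'\sim y'$, and then the path $x\,x'\,y'\,y$ gives $x\sim y$.

If $A\cap A'=\emptyset$, then $A\cup A'$ spans a component $K_{d,d}$. Otherwise a vertex of $A\cap A'$ is adjacent to all other vertices of $A\cup A'$, so $|A\cup A'|\le d+1$. Then $A\cup A'=A\cup\{v\}=A'\cup\{v'\}$, and this set is a clique on $d+1$ vertices. Both conclusions contradict the hypothesis.
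\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail} for matchings]
\emph{Case 1: at most half of the vertices lie in components $K_{d+1}$.} A matching $I$ of size $k$ has $2r$ holes. In the graph they induce, let $z(I)$ count the isolated vertices and $p(I)$ the paths with two edges. Since $j-1\le\binom j2$ for $j\ge1$,
\[
2\bigl(f(I)-r\bigr)=\sum_{u\text{ hole}}(j_u-1)\le p(I)-z(I).
\]

A path of holes $wvu$ gives the matching $M=I+uv$ of size $k+1$, a hole $w$ of $M$ and a neighbour $v$ of $w$. These data determine $I$ and the path. So
\[
\sum_{|I|=k}p(I)\le2dr\,s_{k+1}.
\]

Now let $M$ be any matching of size $k+1$. It has fewer than $2\varepsilon N$ holes. For small $\varepsilon$, at least $N/2$ vertices $v$ therefore satisfy the hypotheses of Lemma~\ref{lem:path}. For each of them, switch $M$ along the path given by the lemma. The result is a matching $I$ of size $k$ in which both ends of the path are isolated holes. Record one of these ends. Given $I$ and the recorded hole, there are $O(1)$ possibilities for $v$ and the path, and these determine $M$. Hence
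\[
\sum_{|I|=k}z(I)\ge cN s_{k+1}
\]
for some $c=c(d)>0$. If $2d\varepsilon\le c$, then \eqref{eq:goal} follows.

\emph{Case 2: every component is $K_{d+1}$.} If $d$ is even, no matching has more than $Nd/(d+1)$ edges, so $s_{k+1}=0$ for small $\varepsilon$. Let $d=2t-1$ be odd. The three top coefficients of the matching polynomial, read downwards, are proportional to $1,\ t,\ t(t-1)/6$ for $K_{d+1}$ and to $1,\ d,\ d(d-1)/4$ for $K_{d,d}$. Hence
\[
\sum_l\frac{s_{N-l}}{s_N}x^l=e^{Ng_1(x)},\qquad\sum_l\frac{h_{N-l}}{h_N}x^l=e^{Ng_0(x)},
\]
where
\[
g_1=x-\frac{d+2}6x^2+\cdots,\qquad g_0=x-\frac{d+1}4x^2+\cdots .
\]
These series depend only on $d$ and converge near $0$. Apply Lemma~\ref{lem:low} to the segment from $g_0$ to $g_1$, with $m=N$ and at rank $r-1$. Here $\delta_1=0$ and $\delta_2=(d-1)/12>0$, so
\[
\sum_j\delta_jD_j\ge(\delta_2-O(\varepsilon))D_2\ge0 .
\]
Thus $s_k/s_{k+1}\ge h_k/h_{k+1}$, and there is no excess at $k$.
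\end{proof}

\section{Graphs with a small core}\label{sec:pad}

This section proves Proposition~\ref{prop:pad}. The coefficient sequence of $Z_{G_0}P^m$ is a fixed mixture of shifts of the coefficient sequence of $P^m$. We average the kernel over this mixture and read its sign from a first moment.

Theorem~\ref{thm:bound} with $\beta=0$ gives
\[
\frac{\lambda Z_{G_0}'(\lambda)}{Z_{G_0}(\lambda)}<\frac{m_0\lambda P'(\lambda)}{P(\lambda)}\qquad(\lambda>0).
\]
So $Z_{G_0}/P^{m_0}$ has negative derivative on $(0,\infty)$, and Proposition~\ref{prop:pad} is a special case of the next lemma.

\begin{lemma}[averaging the kernel]\label{lem:avg}
Let $P$ be any positive polynomial of degree $d$, and put $B=P^{m_0}$. Let $A$ be a real polynomial of degree at most $dm_0$ with $(A/B)'<0$ on $(0,\infty)$. For all sufficiently large $m$, the sequence
\[
\frac{[x^k](AP^m)}{[x^k](BP^m)}\qquad\bigl(0\le k\le d(m+m_0)\bigr)
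\]
is nonincreasing.
\end{lemma}

\begin{proof}
By \eqref{eq:minor} with $W=P^m$, we must show that
\[
\Sigma=\sum_{0\le i<j\le dm_0}(a_ib_j-a_jb_i)\,\kappa_k(i,j)
\]
is nonnegative for $0\le k<d(m+m_0)$. Suppose that $\Sigma<0$ along a sequence with $m\to\infty$ and $k/(dm)\to\alpha\in[0,1]$.

Replace $P$ by $x^dP(1/x)$, $A$ by $-x^{dm_0}A(1/x)$ and $k$ by $d(m+m_0)-1-k$. This preserves the hypothesis and the failure of monotonicity, and it replaces $\alpha$ by $1-\alpha$. So we may assume $\alpha<1$.

If $\alpha>0$, choose $\lambda$ with $a(\lambda)=\alpha$. By Lemma~\ref{lem:central},
\[
\Sigma/\Theta\ \longrightarrow\ \sum_{i,j}a_ib_j(j-i)\lambda^{i+j}=\lambda\bigl(AB'-A'B\bigr)(\lambda)>0 ,
\]
a contradiction.

Let $\alpha=0$. Subtracting a multiple of $B$ from $A$ changes neither $\Sigma$ nor the hypothesis, so assume $a_0=0$. Let $a_t$ be the first nonzero coefficient of $A$. It is negative, since $A/B$ decreases from $0$. Only pairs with $j\ge t$ contribute to $\Sigma$, and the pair $(0,t)$ has coefficient $-a_tb_0>0$.

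If $j>k+1$, then $\kappa_k(i,j)=0$. In particular $\Sigma=0$ when $t>k+1$, so we may assume $t\le k+1$. For $i<j\le k+1$,
\[
\kappa_k(i,j)=w_{k+1-i}\,w_{k+1-j}\,(\xi_{k+1-i}-\xi_{k+1-j}),\qquad\xi_l=w_{l-1}/w_l .
\]
Apply Lemma~\ref{lem:low}(a) to $g=\log(P/P(0))$. It shows that the last factor is positive and of exact order $1/m$. It also shows that $\xi_l=o(1)$ uniformly for $l\le k+1$. Consequently $\kappa_k(i,j)=o(\kappa_k(0,t))$ for every other pair with $j\ge t$. So $\Sigma>0$ for large $m$, which is again a contradiction.
\end{proof}

\section{Scope of the result}\label{sec:scope}

Theorem~\ref{thm:main} covers every degree, every rank and every regular graph, bipartite or not, once the order is large in terms of the degree. This is the same range as in the theorem of~\cite{DJP} for the counts. Proposition~\ref{prop:window} and Lemma~\ref{lem:avg} use subsequences, and no explicit value of $n_0(d)$ is claimed. Conjecture~\ref{conj} remains unproved for $n<n_0(d)$.

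The only results quoted without proof, apart from textbook facts, are the real-rootedness of matching polynomials~\cite{HL} and the zero-free disc of the independence polynomial~\cite{Shearer,SS}. No step is computer-assisted, and the proof has not been formalized.

\end{document}
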